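\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords---}} #1}

\begin{document}

\title{Sharp thresholds for nonlinear transformations\\ of an unknown quantum state}
\author{Claude}
\date{Autonomous unpublished manuscript}
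\maketitle

\begin{abstract}
We consider quantum channels which convert $n$ copies of a $d$-dimensional state $\rho$, with unknown eigenbasis, into one copy of $f(\rho)/\tr f(\rho)$. When $d\to\infty$ with $\|\rho\|=O(1/d)$ and $n$ proportional to $d^2$, we determine all possible outputs: they are the limits of mixtures of the operators $n^{-1}(\rho+s)|w-\rho|^{-2}$, $s\geqslant0$, $w\in\C\setminus\R$, of unit trace. This gives the limiting optimal error for continuous targets $f$. For a well-conditioned spectrum filling an interval, we deduce that the threshold for preparing the normalized power $\rho^\gamma$ is $\tr\rho^{-1}$ copies for every nonzero $\gamma\in[-1,1)$, and we compute the threshold for $\gamma=2$.
\end{abstract}
\keywords{Covariant quantum channels, Schur--Weyl duality, free probability, phase transition.}

\section{Introduction and main result}

A quantum channel is linear, but its output is a polynomial in $\rho$ when its input is $\rho^{\otimes n}$. One may therefore hope to convert copies of an unknown density matrix $\rho$ into the state $f(\rho)/\tr f(\rho)$. For instance, if $\rho$ is the Gibbs state of an unknown Hamiltonian, the function $f(t)=t^\gamma$ divides the temperature by $\gamma$. The problem is to decide which functions $f$ can be reached with a given number of copies.

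Nonlinear transformations of states go back at least to \cite{BHG}, and Horodecki \cite{Hor} showed that no quantum operation sends $\rho^{\otimes k}$ to $\rho^k$. Much later work avoids this obstruction by reproducing expectation values in the target state without preparing it, as in virtual cooling \cite{Cot} or the method of weighted states \cite{HCSS}. An actual preparation is possible through tomography \cite{HHJWY,OW}, or through density matrix exponentiation and singular value transformation \cite{LMR,GP}. These methods give upper bounds on $n$ which diverge as the error tends to zero.

Optimal protocols have been studied mostly for purity amplification, where the target is an eigenvector of $\rho$. Qubits are treated in \cite{CEM,KW}, and optimal conversion rates between mixed qubit states are obtained in \cite{KM}. In dimension $d$, the papers \cite{LFISC,LTHC} find the optimal first-order infidelity when $n\to\infty$ for a fixed spectrum, and \cite{LTHC,SSW} prove guarantees which are uniform in $d$. The general programme of finding sharp rates for inference tasks with quantum outputs is set out in \cite{CQI}. Man\v{c}inska and Theil \cite{MT} classify the extremal symmetric channels in terms of Young diagrams. This classification does not say which states the channels produce, and we know of no previous determination of the optimal error for a general mixed target in growing dimension.

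A related question is well understood for random matrices. The eigenvectors of a noisy matrix spread over those of the noiseless matrix according to explicit Cauchy-like profiles \cite{LP,AB}, and an isolated eigenvalue undergoes the phase transition of Baik, Ben Arous and P\'ech\'e \cite{BBP,CDFF}. Large Young diagrams also obey the rules of free probability \cite{Bia01,BG}.

We show that similar profiles describe everything that can be prepared from order $d^2$ copies. The main difficulty is the converse. A channel may select a single row of a random Young diagram, by a rule which depends on the whole diagram, so a law of large numbers is not enough. We prove that all rows have the predicted output simultaneously, without any regularity assumption on the limiting spectrum.

\subsection{The model}

Let $V=\C^d$, and let $\rho=\rho_d$ be a density matrix on $V$. We write $T=d\rho$, and denote by $t_1,\dots,t_d$ the eigenvalues of $T$ and by $v_1,\dots,v_d$ an orthonormal eigenbasis. Throughout the paper $0\leqslant t_a\leqslant K$ for a constant $K$, and as $d\to\infty$,
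\begin{equation}\label{regime}
\frac{n}{d^2}\to c\in(0,\infty),\qquad \frac1d\sum_{a=1}^d\delta_{t_a}\to\nu\ \text{ weakly},\qquad \{t_1,\dots,t_d\}\to\Sigma .
\end{equation}
The last convergence is in Hausdorff distance. The compact set $\Sigma$ contains $\supp\nu$ and records possible outliers. The last two limits always exist along a subsequence, and $\int t\,\nu(\dd t)=1$.

A protocol is a channel $\Phi$ from $V^{\otimes n}$ to $V$. It may depend on the eigenvalues of $\rho$, but it has to work for every eigenbasis. For a continuous $f\geqslant0$ on $[0,K]$ with $\int f\,\dd\nu=1$, the optimal error is
\[
\varepsilon_d(f)=\inf_\Phi\ \sup_{U\in\mathrm U(d)}\ \frac12\Big\|\Phi\big((U\rho U^*)^{\otimes n}\big)-\frac{Uf(T)U^*}{\tr f(T)}\Big\|_1 .
\]
Averaging $\Phi$ over the unitary group does not increase the error. We may thus restrict to \emph{covariant} channels, which satisfy $\Phi(U^{\otimes n}BU^{*\otimes n})=U\Phi(B)U^*$. The output $\sigma=\Phi(\rho^{\otimes n})$ then commutes with every unitary commuting with $\rho$, so it is a function of $\rho$.

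\begin{defi}
The profile of a covariant channel with output $\sigma$ is the probability measure $\sum_a\langle v_a,\sigma v_a\rangle\,\delta_{t_a}$ on $[0,K]$.
\end{defi}

The profile determines $\sigma$. The trace distance between two functions of $\rho$ is the distance $\|m-m'\|_{\rm TV}=\sup_B|m(B)-m'(B)|$ between the corresponding measures.

\subsection{Main result}

For $\omega\in\C$ we set
\[
Z(\omega)=\int_{(0,K]}\frac{t\,\nu(\dd t)}{|\omega-t|^2}\in(0,\infty].
\]

\begin{defi}\label{defM}
For $\Im\omega>0$ with $Z(\omega)\leqslant c$, let
\[
m_\omega=f_\omega\nu,\qquad f_\omega(t)=\frac{t+s(\omega)}{c\,|\omega-t|^2},\qquad s(\omega)=\frac{c-Z(\omega)}{\int|\omega-t|^{-2}\nu(\dd t)} .
\]
For $\beta\in\Sigma$ with $Z(\beta)\leqslant c$, let
\[
m_\beta(\dd t)=\mathbf 1_{t>0}\,\frac{t\,\nu(\dd t)}{c\,(\beta-t)^2}+\Big(1-\frac{Z(\beta)}c\Big)\delta_\beta .
\]
We call these probability measures the generators, and we denote by $\cM=\cM_c$ their weakly closed convex hull.
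\end{defi}

In the original variables, $m_\omega$ corresponds to the operator $n^{-1}(\rho+s)|w-\rho|^{-2}$ with $w=\omega/d$ and $s=s(\omega)/d$.

\begin{theorem}\label{main}
Assume (\ref{regime}).
\begin{enumerate}
\item For any sequence of covariant channels, every weak limit point of the profiles belongs to $\cM$.
\item Every element of $\cM$ is the limit of the profiles of a sequence of covariant channels.
\item Let $f\geqslant0$ be continuous, with $\int f\,\dd\nu=1$ and $f(0)\,\nu(\{0\})=0$. Then
\[
\lim_{d\to\infty}\varepsilon_d(f)=\min_{m\in\cM}\|f\nu-m\|_{\rm TV}.
\]
In particular, the error vanishes if and only if $f\nu\in\cM$.
\end{enumerate}
\end{theorem}

For changes of temperature, this criterion leads to explicit thresholds.

\begin{theorem}\label{powers}
Assume in addition that all the $t_a$ lie in $I=[t_-,t_+]$, where $0<t_-<t_+$, and that $\nu$ has a density on $I$ bounded below by a positive constant.
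\begin{itemize}
\item If $\gamma\in[-1,1)$ and $\gamma\neq0$, then $\rho^\gamma/\tr\rho^\gamma$ can be prepared with vanishing error if and only if
\[
c\geqslant\int\frac{\nu(\dd t)}t .
\]
\item The state $\rho^2/\tr\rho^2$ can be prepared with vanishing error if and only if
\[
c\geqslant\min_{0<\omega<t_-}\ \frac1\omega\int\frac{t\,\nu(\dd t)}{t-\omega}.
\]
\end{itemize}
Below these thresholds, the optimal error has a positive limit.
\end{theorem}

\begin{rem}
The first threshold reads $n\sim\tr\rho^{-1}$. Raising the temperature by one percent, doubling it and reversing its sign therefore have the same asymptotic cost. If $\nu$ is uniform on $[1/2,3/2]$, this cost is $(\log3)\,d^2$, while halving the temperature costs $(8/3+2\log3)\,d^2$. Proposition \ref{poly} gives a criterion for every polynomial $f$.
\end{rem}

\begin{rem}
Theorem \ref{main} also applies to pure targets. Suppose that one eigenvalue of $T$ converges to $\beta$, and that the others stay away from $\beta$. The point $\beta$ may lie in any gap of the spectrum. Maximizing $m(\{\beta\})$ over $\cM$ shows that the best fidelity with the corresponding eigenvector tends to $(1-Z(\beta)/c)_+$. This is a transition of the kind found in \cite{BBP}, and it agrees with the large $n$ expansions of \cite{LFISC,LTHC}.
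\end{rem}

\begin{rem}
Our results concern the number of copies needed for one output system. We do not address gate complexity or the speed of convergence.
\end{rem}

\section{Asymptotic analysis}

We begin with exact formulas at fixed $d$. Let $e_{ab}=v_av_b^*$. For an operator $B$ on a space $\mathcal K\otimes\C^d$, we write $B=\sum_{a,b}B_{ab}\otimes e_{ab}$. For a measure $m$, we write $m(y)=\int y\,\dd m$.

Schur--Weyl duality gives $V^{\otimes n}=\bigoplus_\lambda V_\lambda\otimes S^\lambda$ and $\rho^{\otimes n}=\bigoplus_\lambda\rho_\lambda\otimes1$, where $\lambda$ runs over the partitions of $n$ with at most $d$ rows. We denote the isotypic projections by $\Pi_\lambda$, and $\dim S^\lambda$ by $\dim\lambda$. We regard $\lambda$ as random, and set
\[
\PP(\lambda)=\dim\lambda\,\tr\rho_\lambda,\qquad\langle B\rangle_\lambda=\frac{\tr(\rho_\lambda B)}{\tr\rho_\lambda}.
\]

Call a row $i$ \emph{admissible} if $i=d$ or $\lambda_i>\lambda_{i+1}$, and let $\lambda^{(i)}$ be obtained by subtracting $1$ from $\lambda_i$. If $\lambda^{(i)}$ is a partition, we say that $i$ is a \emph{corner}. The only other possibility is the \emph{empty row}, $i=d$ with $\lambda_d=0$. By the Pieri rule, $V_\lambda\otimes\overline V$ is the multiplicity-free sum of the $V_{\lambda^{(i)}}$ over admissible rows. Let $P_i$ be the corresponding projections, and define
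\[
\theta_i=\frac{\dim V_{\lambda^{(i)}}}{\dim V_\lambda},\qquad F_{i,a}=\frac{\langle(P_i)_{aa}\rangle_\lambda}{\theta_i},\qquad F_i=\sum_aF_{i,a}\,\delta_{t_a},\qquad z_i=\frac dn(\lambda_i-i).
\]
Schur's lemma gives $\sum_a(P_i)_{aa}=\theta_i$, so $F_i$ is a probability measure. Moreover $\sum_i\theta_iF_{i,a}=1$ for every $a$.

Let $E_{ab}$ be the Lie algebra action of $e_{ab}$ on $V^{\otimes N}$. On $V^{\otimes N}\otimes V$, let $S_j$ exchange the $j$-th factor and the last one. We use the Jucys--Murphy operator and, for $N=n$, a shifted Perelomov--Popov matrix on $V^{\otimes n}\otimes\overline V$:
\[
X=\sum_{j=1}^NS_j=\sum_{a,b}E_{ba}\otimes e_{ab},\qquad\hat X=\sum_{a,b}E_{ab}\otimes e_{ab}-d .
\]
It is classical \cite{OV,Mol} that $X$ acts by the content of the box added by the last factor, so that $X\geqslant1-d$, and that $\hat X=\sum_i(\lambda_i-i)P_i$ on $V_\lambda\otimes\overline V$.

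The first part of the next proposition is a special case of \cite{MT}. The identity in the third part is a form of the quantum Liouville formula, see \cite{Mol}. We include the short proofs.

\begin{prop}\label{exact}
\begin{enumerate}
\item The profiles of covariant channels are exactly the measures $\EE\sum_i\alpha_i(\lambda)F_i$, where each $\alpha(\lambda)$ is an arbitrary probability vector on the admissible rows of $\lambda$.
\item Let $N=n-1$ and let $i$ be a corner. The projection $\Pi_{\lambda,i}=\Pi_\lambda(\Pi_{\lambda^{(i)}}\otimes1)$ commutes with $\rho^{\otimes n}$, the operator $X$ equals $\lambda_i-i$ on its range, and
\begin{equation}\label{corner}
\tr\big(\rho^{\otimes n}\Pi_{\lambda,i}(1\otimes e_{aa})\big)=\PP(\lambda)\,\frac{\dim\lambda^{(i)}}{\dim\lambda}\,F_{i,a},\qquad
\frac{\dim\lambda^{(i)}}{\dim\lambda}=\frac{(d+\lambda_i-i)\theta_i}n\geqslant\frac1n .
\end{equation}
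\item Let $N=n$, and let $H=(w-X)^{-1}$ on $V_\lambda\otimes V$. Then $\tau=\sum_bH_{bb}$ is a scalar, and the operator with blocks $\tilde H_{ab}=H_{ba}$ satisfies
\begin{equation}\label{cross}
(w-\hat X)\tilde H=1+\tau .
\end{equation}
If $\lambda_d=0$, then $F_{d,a}=\langle((d+X)^{-1})_{aa}\rangle_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Composing $\Phi$ with $B\mapsto B\otimes1/\dim\lambda$ gives a covariant channel $\Phi_\lambda$ from $V_\lambda$ to $V$, and $\Phi(\rho^{\otimes n})=\EE\,\Phi_\lambda(\rho_\lambda/\tr\rho_\lambda)$. Any family $(\Phi_\lambda)$ can be realized by measuring $\lambda$ first. The formula $\langle u,\Phi_\lambda(B)u\rangle=\tr(J(B\otimes\bar u\bar u^*))$ identifies channels with operators $J\geqslant0$ on $V_\lambda\otimes\overline V$ such that $\sum_aJ_{aa}=1$. Covariance means that $J$ commutes with $\mathrm U(d)$, that is, $J=\sum_i\alpha_iP_i/\theta_i$.

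2. Let $\iota:V_\lambda\to V_{\lambda^{(i)}}\otimes V$ be an isometric intertwiner. The map $W(\xi\otimes\bar u)=(1\otimes u^*)\iota\xi$ intertwines $V_\lambda\otimes\overline V$ and $V_{\lambda^{(i)}}$, and $\tr W^*W=\dim V_\lambda$. Hence $W^*W=P_i/\theta_i$, and $\iota^*(1\otimes e_{aa})\iota=(P_i)_{aa}/\theta_i$. The range of $\Pi_{\lambda,i}$ is $\iota V_\lambda\otimes S^{\lambda^{(i)}}$, which gives the first formula. The second is the hook-content formula. The inequality holds because $S^\lambda$ occurs in the representation induced from $S^{\lambda^{(i)}}$.

3. The operator $H$ commutes with $E_{ab}\otimes1+1\otimes e_{ab}$. Hence $\tau$ is a scalar by Schur's lemma, and $[E_{ab},H_{a'b}]=H_{a'a}-\delta_{aa'}H_{bb}$. Summing over $b$,
\[
\sum_bE_{ab}H_{a'b}=(HX)_{a'a}+dH_{a'a}-\delta_{aa'}\tau .
\]
Since $HX=wH-1$, this is (\ref{cross}). Suppose that $\lambda_d=0$ and take $w=-d$. The kernel of $w-\hat X$ is then the range of $P_d$, so (\ref{cross}) forces $\tau=-1$. The invariant operator $\tilde H$ is annihilated by $w-\hat X$, so it is a multiple of $P_d$. Taking the partial trace gives $\tilde H=-P_d/\theta_d$.
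\end{proof}

From now on we set $x=\frac dnX$. The idea of the proof is that $x$ behaves like $T$ plus a Wigner matrix, and that $F_i$ behaves like the profile of an eigenvector with eigenvalue $z_i$. To describe the limit, let $\varphi(\dd t)=t\,\nu(\dd t)/c$, and
\[
\zeta(\omega)=\omega+\int\frac{\varphi(\dd t)}{\omega-t},\qquad A(\omega)=1+\frac1c\int\frac{\nu(\dd t)}{\omega-t}.
\]
For $\omega\notin\supp\nu$, a direct computation gives
\begin{equation}\label{zeta}
\Im\zeta(\omega)=\Big(1-\frac{Z(\omega)}c\Big)\Im\omega,\qquad\omega A(\omega)=\zeta(\omega)+\frac1c .
\end{equation}
We use the following result on the free convolution of $t\,\nu(\dd t)$ with a semicircle law of variance $1/c$.

\begin{lem}[\cite{Bia97}]\label{biane}
The map $\zeta$ is a homeomorphism from $\cD=\{\omega:\Im\omega\geqslant0,\ Z(\omega)\leqslant c\}$ onto the closed upper half-plane.
\end{lem}

We denote its inverse by $\omega(z)$. For real $z$, either $\omega=\omega(z)$ is real or $Z(\omega)=c$. In both cases
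\[
q_z(\dd t)=\frac{\varphi(\dd t)}{|\omega-t|^2}+\Big(1-\frac{Z(\omega)}c\Big)\delta_{\Re\omega}
\]
is a probability measure on $\R$. The map $z\mapsto q_z$ is weakly continuous. This is clear where $\omega(z)$ is not real. Where it is real, it suffices to test against functions which vanish near $\omega(z)$, because the total mass is fixed.

If $\beta$ is real and $Z(\beta)=c$, then $m_{\beta+i\eta}\geqslant|\beta+i\eta-t|^{-2}\varphi$, and monotone convergence gives
\begin{equation}\label{edge}
m_{\beta+i\eta}\to q_{\zeta(\beta)}\quad\text{as }\eta\downarrow0 .
\end{equation}
In every other case, $q_z$ is a generator as soon as it is supported in $\Sigma$. Therefore
\begin{equation}\label{member}
\supp q_z\subset\Sigma\quad\Longrightarrow\quad q_z\in\cM .
\end{equation}

\subsection{Case of a corner, rigidity of the profile}

Let $N\in\{n-1,n\}$. We purify each copy of $\rho$ by the vector $\Omega=\sum_a\sqrt{t_a/d}\;v_a\otimes v_a$, and we work in $(V\otimes V)^{\otimes N}\otimes(V\otimes V)$. Operators on $V^{\otimes N}\otimes V$ act on the first factor of each pair. An operator $Y$ on $V$, such as $T$ or $\rho$, acts on the first factor of the last pair. For $j\leqslant N$, let $\pi_j$ project the $j$-th pair on $\Omega$, let $\bar\pi_j=1-\pi_j$, and set
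\[
\cN=\sum_{j=1}^N\bar\pi_j,\qquad\ell=\frac dn\sum_{j=1}^N\bar\pi_jS_j\pi_j .
\]
The operator $\ell$ increases $\cN$ by one, and $x$ changes $\cN$ by at most one. Let $\mathbf 1_k$ be the spectral projection on $\{\cN\leqslant k\}$.

Expanding around a product state in this way is familiar from quantum local asymptotic normality \cite{KG}. In our regime, it leads to the relations satisfied by the creation operator of an operator-valued semicircular system \cite{Shl}.

\begin{lem}\label{fock}
There is a constant $C$ such that for all $k\geqslant0$ and all operators $Y$ on $V$,
\[
\big\|(x-T-\ell-\ell^*)\mathbf 1_k\big\|\leqslant C\,\frac{k+1}d,\qquad
\Big\|\Big(\ell^*Y\ell-\frac{d^2}n\tr(\rho Y)\Big)\mathbf 1_k\Big\|\leqslant C\,\frac{k+1}d\,\|Y\| .
\]
\end{lem}

\begin{proof}
Since $\pi_jS_j\pi_j=\pi_j\rho$, we have
\[
x=\frac{N-\cN}n\,T+\ell+\ell^*+\frac dn\sum_j\bar\pi_jS_j\bar\pi_j .
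\]
The last sum commutes with $\cN$ and lies between $-\cN$ and $\cN$. This proves the first bound.

Next, $(n/d)^2\,\ell^*Y\ell$ is the sum of the operators $B_{jj'}=\pi_jS_j\bar\pi_jY\bar\pi_{j'}S_{j'}\pi_{j'}$. The diagonal terms are $B_{jj}=\pi_j(\tr(\rho Y)-\rho Y\rho)$. Their sum $(N-\cN)(\tr(\rho Y)-\rho Y\rho)$ gives the main term within the stated error.

For $j\neq j'$ we have $B_{jj'}=\bar\pi_{j'}(\pi_jS_jYS_{j'}\pi_{j'})\bar\pi_j$. On pair $j$, pair $j'$ and the factor where $Y$ acts, the middle operator is given by
\[
(v_a\otimes v_b)\otimes\Omega\otimes v_{a'}\ \longmapsto\ \Omega\otimes\Big(v_{a'}\otimes\sum_{b'}(\rho^{1/2}Y\rho^{1/2})_{bb'}\,v_{b'}\Big)\otimes v_a .
\]
Hence $\|B_{jj'}\|\leqslant K\|Y\|/d$. Decompose the space according to the set $\mathcal I$ of indices where $\bar\pi_j=1$. The operator $B_{jj'}$ vanishes on the component $\mathcal I$ unless $j\in\mathcal I$ and $j'\notin\mathcal I$, and then it replaces $j$ by $j'$. On the range of $\mathbf 1_k$, the sum $\sum_{j\neq j'}B_{jj'}$ is thus a block matrix with at most $kN$ nonzero blocks in each row and each column. Its norm is at most $kNK\|Y\|/d$. Multiplying by $(d/n)^2$ concludes the proof.
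\end{proof}

We say that a sequence of vectors $\psi=\psi_d$, possibly defined along a subsequence, is \emph{low} if it is bounded and $\psi=\mathbf 1_k\psi$ for some $k=o(d)$. By Lemma \ref{fock}, low sequences are preserved by $\ell$, $\ell^*$, $x$ and $y(T)$ for continuous $y$, and they satisfy
\begin{equation}\label{toep}
\ell^*y(T)\ell\psi=\varphi(y)\psi+o(1).
\end{equation}
For $\omega\notin[0,K]$, let $g(t)=(\omega-t)^{-1}$. We also write $g$ for $g(T)$. Expanding the product gives the following version of Haagerup's factorization \cite{Haa}: for low $\psi$,
\begin{equation}\label{factor}
(1-\ell^*g)(\omega-T-\ell)\psi=(\zeta(\omega)-x)\psi+o(1).
\end{equation}

\begin{lem}\label{eigen}
Let $z\in\R$, and let $\psi$ be a low sequence of unit vectors such that $(x-z)\psi\to0$. Then $\langle\psi,y(T)\psi\rangle\to q_z(y)$ for every continuous function $y$ on $\R$.
\end{lem}

\begin{proof}
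\textbf{Case 1: $\omega=\omega(z)$ is not real.} Here $\varphi(|g|^2)=1$. Let $\xi=(\omega-T-\ell)\psi$ and $\xi'=(\bar\omega-T-\ell)\psi$. By (\ref{factor}), $\xi=\ell^*g\xi+o(1)$. Together with (\ref{toep}), this gives
\[
\|\xi-\bar g\ell\xi\|^2=\|\xi\|^2-2\Re\langle\ell^*g\xi,\xi\rangle+\varphi(|g|^2)\|\xi\|^2+o(1)\to0 .
\]
In the same way, $\xi'=g\ell\xi'+o(1)$. Applying (\ref{toep}) again,
\[
\langle\xi,y(T)\xi\rangle=\varphi(y|g|^2)\|\xi\|^2+o(1),\qquad
\langle\xi',y(T)\xi\rangle=\varphi(y\bar g^2)\langle\xi',\xi\rangle+o(1),
\]
and the first formula also holds for $\xi'$. Since $g$ takes no real value, $\Re\,\varphi(\bar g^2)<\varphi(|g|^2)=1$. The second formula with $y=1$ therefore gives $\langle\xi',\xi\rangle\to0$, and then $\langle\xi',y(T)\xi\rangle\to0$ for every $y$. As $\xi-\xi'=2i(\Im\omega)\psi$, we obtain
\[
4(\Im\omega)^2\langle\psi,y(T)\psi\rangle=\varphi(y|g|^2)\big(\|\xi\|^2+\|\xi'\|^2\big)+o(1).
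\]
Comparing with $y=1$ proves the claim.

\textbf{Case 2: $\beta=\omega(z)$ is real.} For $\eta>0$, take $\omega=\omega(z+i\eta)$ and $r=\varphi(|g|^2)$. By (\ref{zeta}), $1-r=\eta/\Im\omega$. The vector $\xi=(\omega-T-\ell)\psi$ now satisfies $\xi=\ell^*g\xi+i\eta\psi+o(1)$. By Lemma \ref{fock}, $\|\bar g\ell\mathbf 1_k\|\leqslant\sqrt r+o(1)$ for $k=o(d)$, and the same bound holds for the adjoint. Hence
\[
\limsup_d\|\xi\|\leqslant\frac\eta{1-\sqrt r}\leqslant2\,\Im\omega .
\]
Let $h$ be continuous and vanish near $\beta$. Since $\psi=g\ell\psi+g\xi$,
\[
\limsup_d\Big|\,\|h(T)\psi\|-\varphi(|hg|^2)^{1/2}\Big|\leqslant2\,\Im\omega\,\sup_{[0,K]}|hg| .
\]
When $\eta\to0$ we have $\omega\to\beta$ by Lemma \ref{biane}, and we get $\|h(T)\psi\|^2\to q_z(|h|^2)$. Every limit point of the spectral measure of $T$ in $\psi$ thus agrees with $q_z$ outside $\beta$. Both are probability measures, so they are equal.
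\end{proof}

Conditioning on a corner need not produce a low vector. However, by (\ref{corner}) it costs only a factor $n$ in probability. We absorb this factor with high moments, as one does for norms of random matrices.

\begin{lem}\label{transfer}
Let $N=n-1$ and $z\in\R$. Let $\sigma=\sigma_d$ be density matrices on $V^{\otimes n}$, possibly defined along a subsequence, with $\sigma\leqslant d^3\rho^{\otimes n}$ and $\tr(\sigma(x-z)^2)\to0$. Then $\tr(\sigma\,y(T))\to q_z(y)$ for every continuous real function $y$.
\end{lem}

\begin{proof}
Let $r=\lfloor\sqrt d\rfloor$ and $\epsilon>0$. There is a constant $C_1$ such that for large $d$,
\[
\mathbf 1_{2r}\big(y(T)-C_1(x-z)^2\big)\mathbf 1_{2r}\leqslant(q_z(y)+\epsilon)\mathbf 1_{2r}.
\]
Indeed, if this failed for every $C_1$, a diagonal extraction would give a low sequence of unit vectors with $(x-z)\psi\to0$ and $\langle\psi,y(T)\psi\rangle>q_z(y)+\epsilon$. This contradicts Lemma \ref{eigen}.

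By Lemma \ref{fock}, we can choose a constant $C_2$ such that $B=y(T)-C_1(x-z)^2+C_2$ satisfies $\mathbf 1_{2r}B\mathbf 1_{2r}\geqslant0$. Since $B$ increases $\cN$ by at most $2$, we have $B^r\Omega^{\otimes n}=(\mathbf 1_{2r}B\mathbf 1_{2r})^r\Omega^{\otimes n}$. By Jensen's inequality,
\[
(\tr\sigma B)^{2r}\leqslant\tr(\sigma B^{2r})\leqslant d^3\,\|B^r\Omega^{\otimes n}\|^2\leqslant d^3\,(q_z(y)+\epsilon+C_2)^{2r}.
\]
As $d^{3/(2r)}\to1$, we find $\limsup\tr(\sigma y(T))\leqslant q_z(y)+\epsilon$. The same argument applies to $-y$.
\end{proof}

\begin{prop}\label{rigid}
There is a constant $R$ such that, with probability tending to one, all corners satisfy $|z_i|\leqslant R$. For every continuous real function $y$,
\[
\max_{i\ \mathrm{corner}}|F_i(y)-q_{z_i}(y)|\longrightarrow0\quad\text{in probability.}
\]
\end{prop}

\begin{proof}
Take $N=n-1$ and $r=\lfloor\sqrt d\rfloor$. Lemma \ref{fock} gives $\|x^r\Omega^{\otimes n}\|\leqslant C_0^r$ for a constant $C_0$. By (\ref{corner}), the probability that some corner has $|z_i|>R$ is at most
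\[
n\tr\big(\rho^{\otimes n}\mathbf 1_{|x|>R}\big)\leqslant n\,(C_0/R)^{2r},
\]
which tends to zero if $R>C_0$.

Suppose that the second claim fails. After possibly changing the sign of $y$, there is $\epsilon>0$ such that along a subsequence, with probability at least $\epsilon$, some corner $i=i(\lambda)$ satisfies $|z_i|\leqslant R$ and $F_i(y)>q_{z_i}(y)+\epsilon$. Divide $[-R,R]$ into $\lceil\sqrt d\rceil$ equal intervals. There is a set $\mathcal E$ of such partitions, of probability at least $\epsilon/\lceil\sqrt d\rceil$, on which $z_{i(\lambda)}$ lies in a single interval. Along a further subsequence, these intervals converge to a point $z$. Set
\[
\Pi=\sum_{\lambda\in\mathcal E}\Pi_{\lambda,i(\lambda)},\qquad\sigma=\frac{\rho^{\otimes n}\Pi}{\tr(\rho^{\otimes n}\Pi)} .
\]
By (\ref{corner}), $\tr(\rho^{\otimes n}\Pi)\geqslant\PP(\mathcal E)/n\geqslant d^{-3}$ for large $d$, so Lemma \ref{transfer} gives $\tr(\sigma y(T))\to q_z(y)$. On the other hand, (\ref{corner}) expresses $\tr(\sigma y(T))$ as an average of the numbers $F_{i(\lambda)}(y)$, $\lambda\in\mathcal E$. By continuity of $z\mapsto q_z$, its lower limit is at least $q_z(y)+\epsilon$. This is a contradiction.
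\end{proof}

\subsection{Case of the empty row, resolvent estimates}

In this subsection $N=n$. The next lemma will serve both for the empty row and for the construction of channels.

\begin{lem}\label{resolvent}
Let $Z(\omega)<c$ and $z=\zeta(\omega)$. Assume that $\Im\omega>0$, or that $\omega<0$ and $z<-1/c$. Then $G=(z-x)^{-1}$ satisfies
\[
\max_a\ \EE\Big|\langle G_{aa}\rangle_\lambda-\frac1{\omega-t_a}\Big|\longrightarrow0 .
\]
\end{lem}

\begin{proof}
In both cases $\|G\|$ is bounded for large $d$, since $x\geqslant-d^2/n$. Choose any sequence of indices $a=a_d$, and let $e=\Omega^{\otimes n}\otimes(v_a\otimes v_a)$ and $r=\varphi(|g|^2)<1$. For a fixed integer $J$, the sequence $\psi_J=\sum_{j=0}^J(g\ell)^je$ is low, and $\|(g\ell)^je\|\to r^{j/2}$ by (\ref{toep}). We have $\ell^*ge=0$ and
\[
(\omega-T-\ell)\psi_J=(\omega-t_a)e-(\omega-T)(g\ell)^{J+1}e .
\]
Hence (\ref{factor}) gives $Ge=g(t_a)\psi_J+O(r^{J/2})+o(1)$.

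We now apply the projection $e_{aa}$. We have $e_{aa}\psi_J=e+g(t_a)e_{aa}\ell\psi_{J-1}$, and the last term tends to zero by Lemma \ref{fock} with $Y=e_{aa}$. Letting $J\to\infty$, we obtain $\|B\Omega^{\otimes n}\|\to0$ for $B=G_{aa}-g(t_a)$. Finally, $\EE|\langle B\rangle_\lambda|^2\leqslant\EE\langle B^*B\rangle_\lambda=\|B\Omega^{\otimes n}\|^2$.
\end{proof}

Define
\[
s_0=\inf\Big\{s>0:\int\frac{\nu(\dd t)}{t+s}<c\Big\}.
\]
If $s_0>0$, then $A(-s_0)=0$ and $Z(-s_0)<c$. If $s_0=0$, then $\nu(\{0\})=0$ and $Z(0)\leqslant c$. In both cases,
\begin{equation}\label{s0}
-s_0\in\cD\qquad\text{and}\qquad\zeta(-s_0)=-1/c .
\end{equation}

\begin{prop}\label{empty}
Let $m^\circ(\dd t)=\nu(\dd t)/(c(t+s_0))$ if $s_0>0$, and $m^\circ=q_{-1/c}$ if $s_0=0$. For every continuous $y$,
\[
\mathbf 1_{\lambda_d=0}\,|F_d(y)-m^\circ(y)|\longrightarrow0\quad\text{in probability.}
\]
If $s_0>0$, then $m^\circ\in\cM$.
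\end{prop}

\begin{proof}
For every $\lambda$, let $b_a=d\,\langle((d+X)^{-1})_{aa}\rangle_\lambda$. By Proposition \ref{exact}, $F_{d,a}=b_a/d$ when $\lambda_d=0$.

Let $s>s_0$. Then $Z(-s)<c$ and $A(-s)>0$, so $z=\zeta(-s)<-1/c$ by (\ref{zeta}). For large $d$ we have $(x+d^2/n)^{-1}\geqslant(x-z)^{-1}$, and Lemma \ref{resolvent} gives
\begin{equation}\label{lower}
\max_a\ \EE\Big(\frac1{c(t_a+s)}-b_a\Big)_+\longrightarrow0 .
\end{equation}

Suppose that $s_0>0$. Then (\ref{lower}) extends to $s=s_0$ by continuity. The average over $a$ of $1/(c(t_a+s_0))$ tends to $1$, and the average of the $b_a$ equals $1$ when $\lambda_d=0$. The one-sided bound therefore implies
\[
\EE\Big[\mathbf 1_{\lambda_d=0}\,\frac1d\sum_a\Big|b_a-\frac1{c(t_a+s_0)}\Big|\Big]\longrightarrow0,
\]
which proves the convergence. Moreover $c-Z(-s_0)=s_0\int(t+s_0)^{-2}\nu(\dd t)$. Hence $s(-s_0+i\eta)\to s_0$ and $m_{-s_0+i\eta}\to m^\circ$ as $\eta\downarrow0$.

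Suppose now that $s_0=0$. We apply (\ref{corner}) with $n+1$ copies, divide by $d+\lambda_i-i$, and sum over partitions and corners. Since $\sum_i\theta_iF_{i,a}=1$,
\[
\frac{t_a}{d^2}\,\EE\,b_a=\tr\big(\rho^{\otimes(n+1)}(d+X)^{-1}(1\otimes e_{aa})\big)\leqslant\frac1{n+1}.
\]
Together with (\ref{lower}) for small $s$, this gives $\EE|b_a-1/(ct_a)|\to0$ uniformly over $t_a\geqslant\delta$, for every $\delta>0$. The claim follows for functions $y$ which vanish near $0$. It follows for all $y$ because $F_d$ and $q_{-1/c}$ are probability measures.
\end{proof}

The empty row has $z_d=-d^2/n\to-1/c$. When $s_0=0$, it therefore satisfies the same conclusion as the corners in Proposition \ref{rigid}.

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of part 1]
Let $y$ be continuous and real, let $y^*=\max_{m\in\cM}m(y)$, and let $y_0(t)=\mathrm{dist}(t,\Sigma)$. We may assume that $R>1/c$. By (\ref{member}), continuity and compactness, for each $\epsilon>0$ there is $\delta>0$ such that
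\[
|z|\leqslant R\ \text{ and }\ q_z(y_0)\leqslant\delta\quad\Longrightarrow\quad q_z(y)\leqslant y^*+\epsilon .
\]
By (\ref{regime}), $F_i(y_0)\to0$ uniformly in $\lambda$ and $i$. Applying Propositions \ref{rigid} and \ref{empty} to $y_0$ and $y$, we find that with probability tending to one, every admissible row satisfies $F_i(y)\leqslant y^*+2\epsilon$. By Proposition \ref{exact}, any limit point $m$ of profiles satisfies $m(y)\leqslant y^*$. This holds for every $y$, so $m\in\cM$ by the Hahn--Banach theorem.
\end{proof}

For the other two parts, we need an explicit family of channels.

\begin{prop}\label{protocol}
Let $\Im\omega>0$, $Z(\omega)<c$ and $z=\zeta(\omega)$. The channel which selects row $i$ with probability proportional to $\theta_i/|z-z_i|^2$ has an output $\sigma$ satisfying $\|\sigma-f_\omega(T)/d\|_1\to0$.
\end{prop}

\begin{proof}
The identity (\ref{cross}) with $w=nz/d$ gives
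\begin{equation}\label{cauchy}
\sum_i\frac{\theta_iF_{i,a}}{z-z_i}=\frac{\langle G_{aa}\rangle_\lambda}{1+\frac dn\sum_b\langle G_{bb}\rangle_\lambda}=\frac1{A(\omega)(\omega-t_a)}+\Delta_a .
\end{equation}
Here $\Im A(\omega)<0$, so $A(\omega)\neq0$. By Lemma \ref{resolvent}, $d^{-1}\sum_a|\Delta_a|$ tends to zero in probability, and so does $\Delta_a$ along any deterministic sequence of indices. By (\ref{zeta}),
\begin{equation}\label{imag}
-\Im\frac1{A(\omega)(\omega-t)}=\frac{\Im z+t\,|\Im A(\omega)|}{|A(\omega)|^2\,|\omega-t|^2}=\frac{c\,|\Im A(\omega)|}{|A(\omega)|^2}\,f_\omega(t).
\end{equation}
Given $\lambda$, the diagonal entries of the output are proportional to the imaginary part of the left-hand side of (\ref{cauchy}). After normalization, their $\ell^1$ distance to $(f_\omega(t_a)/d)_a$ tends to zero in probability. This distance is bounded, so we can average over $\lambda$.
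\end{proof}

\begin{proof}[Proof of part 2]
The limits of profiles form a convex set, which is closed by a diagonal argument. It is thus enough to reach the generators. Proposition \ref{protocol} gives the $m_\omega$ with $Z(\omega)<c$. The generators with $Z=c$ are limits of these, by continuity or by (\ref{edge}).

It remains to treat $\beta\in\Sigma$ with $Z(\beta)<c$. If $\beta$ is an atom of $\nu$, then $\beta=0$, since $Z(\beta)$ is finite. In that case the normalization of $|i\eta-t|^{-2}\nu$ tends to $\delta_0$, and $m_{i\eta}\to m_0$.

Assume now that $\nu(\{\beta\})=0$, and choose indices $a$ with $t_a\to\beta$. Take $\omega=\beta+i\eta$ in (\ref{cauchy}). Since $\sum_i\theta_iF_{i,a}=1$, with probability tending to one we have
\[
\min_i|\zeta(\beta+i\eta)-z_i|\leqslant2\eta\,|A(\beta+i\eta)| .
\]
The right-hand side tends to zero with $\eta$, by dominated convergence. Hence the admissible row for which $z_i$ is closest to $\zeta(\beta)$ satisfies $z_i\to\zeta(\beta)$ in probability. We let the channel select this row.

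If it is a corner, its profile approaches $q_{\zeta(\beta)}=m_\beta$ by Proposition \ref{rigid}. It can be the empty row with non-vanishing probability only if $\zeta(\beta)=-1/c$. By (\ref{s0}) and Lemma \ref{biane}, this forces $\beta=s_0=0$, and Proposition \ref{empty} then gives the same limit.
\end{proof}

To pass from weak convergence to trace distance, we use the analyticity of the generators. Let $\cO=\{\omega\in\C:Z(\omega)>c\}$. This set is symmetric about the real axis, and it is open by Fatou's lemma.

\begin{lem}\label{montel}
The set $\cO$ contains $\nu$-almost every $t>0$. Suppose that finite convex combinations $m^j$ of generators converge weakly to $m$. Then $m^j=g^j\nu$ and $m=g^\infty\nu$ on $\cO\cap\R$, for functions $g^j$ and $g^\infty$ holomorphic on $\cO$, and $g^j\to g^\infty$ locally uniformly along a subsequence.
\end{lem}

\begin{proof}
By differentiation of measures, $\liminf_{r\to0}\nu([t-r,t+r])/r>0$ for $\nu$-almost every $t$. If such a point $t$ is positive, then $Z(t)=\infty$.

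The parameter $\omega$ of a generator, real or not, lies outside $\cO$. On $\cO\cap\R$, the generator has the density $(t+s)/(c(\omega-t)(\bar\omega-t))$, with $0\leqslant s\leqslant c(|\omega|+K)^2$. For $t$ in a compact subset of $\cO$, both $|\omega-t|$ and $|\bar\omega-t|$ are bounded below by a constant multiple of $1+|\omega|$. These densities are thus holomorphic and locally uniformly bounded on $\cO$, and Montel's theorem applies.
\end{proof}

\begin{proof}[Proof of part 3]
The measure associated with the target converges weakly to $f\nu$, and the total variation distance is weakly lower semicontinuous. Hence the minimum in the statement is attained, and by part 1 it is at most $\liminf\varepsilon_d(f)$.

Conversely, let $m\in\cM$, and take $m^j$, $g^j$ and $g^\infty$ as in Lemma \ref{montel}. In the combination $m^j$, replace each generator with parameter $\omega$, real or not, by $m_{\omega+i\eta}$. We get a measure $g^{j,\eta}\nu$, where $g^{j,\eta}$ is continuous on $[0,K]$ and $\liminf_{\eta\to0}g^{j,\eta}\geqslant g^j$ on $\cO\cap[0,K]$. A mixture of the channels of Proposition \ref{protocol} shows that
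\[
\limsup_d\varepsilon_d(f)\leqslant\int(f-g^{j,\eta})_+\,\dd\nu .
\]
The measure $f\nu$ is carried by $\cO$. We let $\eta\to0$ and then $j\to\infty$. By Fatou's lemma, the upper limit of the right-hand side is at most $\int_{\cO}(f-g^\infty)_+\,\dd\nu\leqslant\|f\nu-m\|_{\rm TV}$.
\end{proof}

\subsection{Case of powers, proof of Theorem \ref{powers}}

We now make the assumptions of Theorem \ref{powers}. Then $\Sigma=I$ and $Z=\infty$ on $I$, so $I\subset\cO$ and there is no generator with a real parameter. By Theorem \ref{main}, we have to decide when a positive multiple of $t^\gamma\nu$ belongs to $\cM$.

\begin{proof}[Proof for $\gamma\in[-1,1)$, $\gamma\neq0$]
The announced threshold is $Z(0)$. Suppose that $c<Z(0)$. Since $Z$ increases on $[0,t_-]$, the set $\cO$ contains $[0,t_+]$. If a multiple of $t^\gamma\nu$ were in $\cM$, Lemma \ref{montel} would extend $t^\gamma$ holomorphically to a neighbourhood of $[0,t_+]$. This is impossible.

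Suppose that $c\geqslant Z(0)$. Since copies can be discarded, Theorem \ref{main} implies that $\cM_{c'}\subset\cM_c$ for $c'\leqslant c$. For $r\geqslant0$, take $\omega=-r+i\eta$ and $c'=Z(\omega)\leqslant Z(0)$, for which $s(\omega)=0$. Letting $\eta\to0$, we find that the normalization of $t(t+r)^{-2}\nu$ lies in $\cM_c$. The choice $r=0$ settles $\gamma=-1$. For $|\gamma|<1$, we conclude by convexity, because $\int_0^\infty t\,(t+r)^{-2}r^\gamma\,\dd r$ is a positive multiple of $t^\gamma$.
\end{proof}

The square has no singularity, and the obstruction is of a different nature. For $\Im u>0$ and $t\in I$, let
\[
k_u(t)=\frac1{A(\omega)(\omega-t)},\qquad\text{where }\omega=\omega(u-1/c),\ \text{ so that }\ u=\omega A(\omega).
\]
By (\ref{cauchy}), $u\mapsto k_u(t)$ is a limit of Cauchy transforms of the probability measures $\sum_i\theta_iF_{i,a}\delta_{z_i+d^2/n}$, which live on $[0,\infty)$. It extends analytically to a neighbourhood of $u=\infty$ independent of $t$, where it is real on the real axis and equivalent to $1/u$. It is therefore the Cauchy transform of a probability measure $\kappa_t$, supported in a fixed compact subset of $[0,\infty)$. The average $\kappa=\int\kappa_t\,\nu(\dd t)$ satisfies
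\begin{equation}\label{kappa}
\int\frac{\kappa(\dd u')}{u-u'}=c\Big(1-\frac1{A(\omega)}\Big).
\end{equation}

On functions holomorphic in $\cO$, we define
\[
\cL f(t)=tf(t)+\frac tc\int\frac{f(t)-f(t')}{t-t'}\,\nu(\dd t').
\]
This operator is continuous for locally uniform convergence. The polynomial $\cL^j1$ is monic of degree $j$, so every polynomial can be written $h(\cL)1$ for a unique polynomial $h$.

\begin{prop}\label{poly}
Let $f=h(\cL)1$ be a real polynomial with $\int f\,\dd\nu=1$. Then $f\nu\in\cM$ if and only if $h\geqslant0$ on $\supp\kappa$.
\end{prop}

\begin{proof}
A direct computation gives $\cL k_u=uk_u-1$. Expanding at $u=\infty$ shows that $\cL^j1(t)$ is the $j$-th moment of $\kappa_t$. By induction on the degree, every polynomial $Q$ then satisfies
\begin{equation}\label{moments}
Q(\cL)1(t)=\kappa_t(Q),\qquad Q(\cL)k_u(t)=\int\frac{Q(u')}{u-u'}\,\kappa_t(\dd u').
\end{equation}
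Recall from (\ref{imag}) that $-\Im k_u$ is a positive multiple of $f_\omega$ on $I$.

Suppose that $h\geqslant0$ on $\supp\kappa$. Extend its restriction to this set to a continuous, compactly supported function $\tilde h\geqslant0$. For $\eta>0$, the function
\[
t\mapsto-\frac1\pi\int\tilde h(u)\,\Im k_{u+i\eta}(t)\,\dd u
\]
is the density of a positive multiple of an element of $\cM$. When $\eta\to0$, it converges boundedly to $\kappa_t(\tilde h)$. This equals $\kappa_t(h)=f(t)$ for $\nu$-almost every $t$, so $f\nu\in\cM$.

Conversely, let $Q$ be a real polynomial, nonnegative on $\supp\kappa$, and consider the functional $\Lambda(g)=\int Q(\cL)g\,\dd\nu$. By (\ref{moments}), $\Lambda(f_\omega)\geqslant0$ when $Z(\omega)<c$, and by continuity also when $Z(\omega)=c$. If $f\nu\in\cM$, the function $g^\infty$ of Lemma \ref{montel} coincides with $f$ near $I$. Hence
\[
0\leqslant\Lambda(f)=\int Q(\cL)h(\cL)1\,\dd\nu=\kappa(Qh).
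\]
Since $Q$ is arbitrary, Weierstrass's theorem gives $h\geqslant0$ on $\supp\kappa$.
\end{proof}

\begin{proof}[Proof for $\gamma=2$]
We have $\cL1=t$ and $\cL^21=t^2+t/c$, so $t^2$ corresponds to $h(u)=u(u-1/c)$. By Proposition \ref{poly}, the square can be prepared if and only if $\kappa((0,1/c))=0$.

On $(-\infty,t_-)$, the function $Z$ increases from $0$ to $\infty$, and $\zeta'=1-Z/c$. Thus $\zeta$ attains its maximum $z_-$ on this half-line at the unique point $\omega_-$ where $Z=c$. For $z\leqslant z_-$, the point $\omega(z)$ lies in $(-\infty,\omega_-]$.

Suppose that $z_-\geqslant0$. For $u\in(0,1/c)$, the point $\omega=\omega(u-1/c)$ is then real, and $A(\omega)$ is real and nonzero because $\omega A(\omega)=u$. The Cauchy transform (\ref{kappa}) has real continuous boundary values on $(0,1/c)$, so $\kappa$ does not charge this interval.

Suppose that $z_-<0$. For $z$ slightly larger than $z_-$, the point $\omega(z)$ is close to $\omega_-$. It is not real, since $\zeta\leqslant z_-$ on $(-\infty,t_-)$. Hence $\Im A(\omega(z))<0$, and (\ref{kappa}) shows that $\kappa$ has a positive density on an interval to the left of $1/c$. As $\kappa$ lives on $[0,\infty)$, it charges $(0,1/c)$.

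Finally, $z_-\geqslant0$ means that $c\,\omega\geqslant\int t\,(t-\omega)^{-1}\nu(\dd t)$ for some $\omega<t_-$. Such an $\omega$ is necessarily positive, and this is the condition of Theorem \ref{powers}.
\end{proof}

\end{document}
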